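# EFFICIENCY OF THE MAXIMUM SMOOTHED LIKELIHOOD ESTIMATOR IN NONPARAMETRIC MULTIVARIATE MIXTURES

Claude

*Autonomous unpublished manuscript*

Finite mixtures of product densities with unspecified factors are commonly fitted by the maximum smoothed likelihood method of Levine, Hunter and Chauveau. Neither a $\sqrt n$ rate nor a limit distribution has been established for this estimator. We prove that the unrestricted maximizer is consistent without any smoothness or tail condition. Under Hölder and moment conditions, and for an explicit range of bandwidths, the estimated mixing weights are asymptotically normal and semiparametrically efficient. One further smoothing step gives estimators of the component densities that are asymptotically normal at rate $n^{2/5}$.

## 1. Introduction.

In model-based clustering, a population is viewed as a mixture of a few subpopulations, whose sizes and distributions have to be recovered from an unlabeled sample. What can be recovered depends on what is assumed about the subpopulations.

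The classical approach takes them from a parametric family. If the family is wrong, the estimated sizes are in general inconsistent. Hall and Zhou (2003) showed, for two components, that the parametric assumption can be traded for conditional independence of at least three coordinates. Allman, Matias and Rhodes (2009) proved identifiability for any number of components, and Bonhomme, Jochmans and Robin (2016) obtained asymptotically normal estimators from tensor decompositions. Gassiat, Rousseau and Vernet (2018) showed that maximum likelihood for binned data estimates the weights efficiently if the number of bins grows slowly enough. Their theorem gives no rate for this growth, and it assumes densities on a compact set with bounded ratios.

A standard method in applications is the *maximum smoothed likelihood estimator* (MSLE) of Levine, Hunter and Chauveau (2011), available in the R package mixtools. It uses the nonlinear smoother of Eggermont and LaRiccia (1995) and is computed by an ascent algorithm [see also Zhu and Hunter (2016)]. Its large sample behavior was first studied by Du Roy de Chaumaray, Levine and Marbac (2025). They maximize over densities whose logarithms obey fixed bounds on their second derivatives, mainly on compact sets, and prove consistency and rates. Their rate for the weights is slower than $n^{-1/2}$, a loss they attribute to the unknown densities. This leaves open whether the MSLE can attain the parametric rate, and whether it is then efficient.

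We answer both questions affirmatively, for the maximizer over *all* densities on the real line. For any bandwidth with $h\to0$ and $nh\to\infty$, linear independence of the components is enough for consistency. In the Lipschitz case with light tails, the weights are efficient for $h\asymp n^{-\alpha}$ and every $\alpha\in(1/4,1/2)$. The density ratios need not be bounded, so normal location mixtures are covered. We also obtain the minimax rate for Hölder component densities, and pointwise limit distributions after resmoothing.

Two observations drive the proofs. The marginal kernel density estimators factor out of the criterion, leaving only ratios with values in $[0,1]$. Moreover, the gap between nonlinear and linear smoothing controls the local oscillation of these ratios, so that no smoothness has to be imposed on the estimator.

Section 2 contains the model and our conditions. In Section 3 we characterize the MSLE and derive its consistency, rate and efficiency. Section 4 treats the component densities at a point, and Section 5 comments on bandwidths and limitations. The longer proofs are collected in the Appendix.

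## 2. The conditional independence mixture model.

Fix $m\ge2$ and $d\ge3$. Let $J$ be a label with $P(J=j)=\pi_j$ for $1\le j\le m$. Given $J=j$, let the coordinates of $X=(X_1,\dots,X_d)$ be independent with densities $f_{j1},\dots,f_{jd}$. We observe independent copies $X^1,\dots,X^n$ of $X$, with empirical measure $\mathbb P_n$. Their distribution $P$ has density

$$p(x)=\sum_{j=1}^m\pi_j\prod_{k=1}^df_{jk}(x_k).\tag{2.1}$$

The following identifiability condition is always assumed.

(F.1) All $\pi_j$ are positive, and $f_{1k},\dots,f_{mk}$ are linearly independent for each $k\in\{1,2,3\}$.

Let $G_k$ be the distribution of $X_k$ and $g_k$ its density. Let $G$ be the product of the $G_k$, and $G_{-k}$ the product with $G_k$ omitted. Define

$$q_{jk}=\frac{\pi_jf_{jk}}{g_k},\qquad r_{jk}=\frac{q_{jk}}{\pi_j},\qquad r_j^{(k)}(x)=\prod_{k'\ne k}r_{jk'}(x_{k'}).$$

Thus $q_{jk}(u)=P(J=j\mid X_k=u)$. On $\{g_k=0\}$ we extend $q_{\cdot k}$ measurably as a probability vector. For a positive probability vector $a$ and an array $z=(z_{jk})$ of nonnegative functions, put

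$$A_j(a,z)(x)=a_j^{1-d}\prod_kz_{jk}(x_k),\qquad R(a,z)=\sum_jA_j(a,z).$$

Then $\rho=R(\pi,q)$ is the density of $P$ with respect to $G$, and $w_j=A_j(\pi,q)/\rho$ is the conditional probability of $J=j$ given $X$.

For rates and limit distributions we need three more conditions.

(F.2) For some $\beta\in(0,1]$, the $q_{jk}$ can be chosen positive on $\mathbb R$ with $|\log q_{jk}(u)-\log q_{jk}(u')|\le C|u-u'|^\beta$ for $|u-u'|\le1$.

(F.3) With $\Omega_k=\max_j1/q_{jk}$, all moments of $\Omega_k(X_k)$ are finite, for each $k$.

(F.4) $E|X|^s<\infty$ for some $s>0$. We put $s=\infty$ if $X$ is bounded.

These conditions hold if, for each $k$, the $f_{jk}$ live on a common compact interval on which they are positive and $\beta$-Hölder. They hold with $\beta=1$ for location mixtures of Laplace, logistic, Student or normal densities.

Since $\rho=\sum_jq_{jk}r_j^{(k)}\ge\min_jr_j^{(k)}$, we have for every $k$

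$$\rho\le C,\qquad 1/\rho(x)\le\prod_{k'\ne k}\Omega_{k'}(x_{k'}).\tag{2.2}$$

Under (F.3), all conditional moments of $1/\rho(X)$ given $X_k$ are therefore bounded. Also, $\Omega(x)=\prod_k\Omega_k(x_k)$ has all moments under $P$.

Throughout, $c$ and $C$ are positive constants that may change from line to line. We write $Y_n=\tilde O(a_n)$ if $Y_n=O_p(n^\eta a_n)$ for every $\eta>0$. For example, $\max_i\Omega(X^i)=\tilde O(1)$ under (F.3).

## 3. Maximum smoothed likelihood estimation.

We use a kernel satisfying the next condition, which allows the Gaussian kernel.

(K.1) $K$ is a symmetric probability density with $K(u)\le Ce^{-c|u|}$.

Let $K_h(u)=K(u/h)/h$, and let $U$ be an independent variable with density $K$. Define

$$\mathcal Kz(x)=Ez(x+hU),\qquad\mathcal Nz=\exp(\mathcal K\log z).$$

The MSLE $(\hat\pi,\hat f)$ is any measurably chosen maximizer of

$$\ell_n(a,f')=\frac1n\sum_{i=1}^n\log\sum_{j=1}^ma_j\prod_{k=1}^d\mathcal Nf'_{jk}(X^i_k)$$

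over all probability vectors $a$ and all probability densities $f'_{jk}$ on $\mathbb R$. Its fitted class probabilities $\hat w_{ij}=\hat w_j(X^i)$ are proportional in $j$ to $\hat\pi_j\prod_k\mathcal N\hat f_{jk}(X_k^i)$.

Let $\hat g_k(u)=n^{-1}\sum_iK_h(u-X^i_k)$ and $c_n=\sum_k\int\hat g_k\log\hat g_k$. Since $\mathcal N$ is multiplicative and $K$ is symmetric,

$$\ell_n\bigl(a,(z_{jk}\hat g_k/a_j)\bigr)=c_n+\mathbb P_n\log R(a,\mathcal Nz)\qquad\text{whenever }\int z_{jk}\hat g_k=a_j>0\text{ for all }j,k.\tag{3.1}$$

For an $n\times m$ matrix $\omega$ whose rows $\omega_i$ are probability vectors, put

$$\pi^\omega_j=\frac1n\sum_i\omega_{ij},\qquad q^\omega_{jk}(u)=\frac{\sum_i\omega_{ij}K_h(u-X^i_k)}{n\hat g_k(u)},$$

with $q_{jk}^\omega=\pi_j^\omega$ where $\hat g_k=0$. Writing $H$ for the entropy of a probability vector, define

$$\Phi_n(\omega)=\frac1n\sum_iH(\omega_i)+(d-1)H(\pi^\omega)-\sum_k\int H(q^\omega_{\cdot k})\,\hat g_k.$$

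The next theorem is the variational form, in the manner of Neal and Hinton (1998), of the fixed point equations of Levine, Hunter and Chauveau (2011).

THEOREM 3.1. *Assume* (K.1). *An MSLE exists. For any MSLE, $\hat w$ maximizes $\Phi_n$ and, with $\hat q=q^{\hat w}$,*

$$\hat\pi=\pi^{\hat w},\qquad\hat\pi_j\hat f_{jk}=\hat q_{jk}\hat g_k\quad a.e.\tag{3.2}$$

*Moreover, $\Phi_n(\omega)\le\mathbb P_n\log R(\pi^\omega,\mathcal Nq^\omega)$ whenever $\pi^\omega$ is positive.*

PROOF. By Jensen's inequality, $\ell_n(a,f')$ is the maximum over $\omega$ of

$$\frac1n\sum_{i,j}\omega_{ij}\Bigl\{\log a_j+\sum_k\mathcal K\log f'_{jk}(X^i_k)-\log\omega_{ij}\Bigr\},$$

attained at the class probabilities of $(a,f')$. For fixed $\omega$, this expression is maximal exactly when $a=\pi^\omega$ and $a_jf'_{jk}=q^\omega_{jk}\hat g_k$. Its value is then $c_n+\Phi_n(\omega)$. The function $\Phi_n$ is continuous on a compact set. Interchanging the two maximizations and using (3.1) gives all assertions. □

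Let $\nu_k=K_h*g_k$ and $\|z\|_k^2=\int z^2\nu_k$. We measure the error by

$$\Delta_n^2=|\hat\pi-\pi|^2+\sum_{j,k}\|\hat q_{jk}-q_{jk}\|_k^2,$$

where the estimated components are labeled so as to minimize $\Delta_n$.

THEOREM 3.2. *Assume* (F.1) *and* (K.1). *If $h\to0$ and $nh\to\infty$, then $\Delta_n\to0$ and $\|\hat f_{jk}-f_{jk}\|_1\to0$ in probability, for all $j,k$.*

For the remaining results we assume (F.1)–(F.4) and (K.1), and take $h\asymp n^{-\alpha}$ with $0<\alpha<1$. Put

$$\delta_n^2=h^{2\beta}+(nh)^{-s/(s+1)},$$

reading $s/(s+1)=1$ if $s=\infty$.

THEOREM 3.3. *We have $\Delta_n=O_p(\delta_n)$ and $\|\hat f_{jk}-f_{jk}\|_1=O_p(\delta_n+\|\nu_k-g_k\|_1)$.*

For positive $\beta$-Hölder densities on compact intervals, $\|\nu_k-g_k\|_1=O(h^\beta)$. The choice $\alpha=1/(2\beta+1)$ then gives the rate $n^{-\beta/(2\beta+1)}$, which is the minimax rate even when the labels are observed.

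We turn to linear functionals. For an array $\chi=(\chi_{jk})$ of functions on $\mathbb R$, write $\chi(j,x)=\sum_k\chi_{jk}(x_k)$ and

$$\tau(\chi)=E\chi(J,X),\qquad\hat\tau(\chi)=\frac1n\sum_{i,j}\hat w_{ij}\,\chi(j,X^i).$$

If $\chi_{j1}\equiv1$ for one $j$ and all other entries vanish, then $\tau(\chi)=\pi_j$ and $\hat\tau(\chi)=\hat\pi_j$. Define the $m\times m$ matrices

$$M_k(x_k)=\int\frac{r^{(k)}(x)\,r^{(k)}(x)^\top}{\rho(x)}\,dG_{-k},$$

and put $\|\chi\|_*=\sum_{j,k}\int|\chi_{jk}|\Omega_k^2\,dG_k$. The following three lemmas are proved in the Appendix. The first one constructs the influence function.

LEMMA 3.4. *The matrices $M_k$ and $M_k^{-1}$ are bounded and $\beta$-Hölder. For every bounded array $\chi$ there is an array $\phi$ such that $\psi(x)=\sum_jw_j(x)\phi(j,x)$ satisfies*

$$E[\psi(X)\mid J,X_k]=E[\chi(J,X)\mid J,X_k],\qquad1\le k\le d.\tag{3.3}$$

*It has the form*

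$$q_{jk}\phi_{jk}=(M_k^{-1}\chi_{\cdot k})_j+e^\circ_{jk},\tag{3.4}$$

*where the supremum norms and $\beta$-Hölder constants of the $e^\circ_{jk}$ are at most $C\|\chi\|_*$.*

For a function $f$ on $\mathbb R$, let

$$D_{jk}(f)=\mathbb P_n\bigl[f(X_k)\{\hat w_j(X)-\mathcal K\hat q_{jk}(X_k)\}\bigr].$$

In the next two lemmas, $\chi$ and $f$ are deterministic but may depend on $n$.

LEMMA 3.5. *For bounded $\chi$, with $\phi$ and $\psi$ as in Lemma 3.4,*

$$\hat\tau(\chi)-\tau(\chi)=(\mathbb P_n-P)\psi+\sum_{j,k}D_{jk}(\chi_{jk}-\phi_{jk})+\tilde O(\|\chi\|_\infty\delta_n^2).$$

To bound $D_{jk}(f)$, we replace $f$ by a nearby function for which the optimality equations can be used, at the cost of a product of two errors. Groeneboom, Jongbloed and Witte (2010, proof of Theorem 4.2) use this technique with a piecewise constant replacement. Here the replacement is $\mathcal Kf$. Write

$$\operatorname{cov}(f,z)=\mathcal K(fz)-\mathcal Kf\,\mathcal Kz,\qquad\operatorname{osc}_k(f)^2=E\{f(X_k+hU)-f(X_k)\}^2.$$

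LEMMA 3.6. *If $\operatorname{osc}_k(f)<\infty$, then*

$$D_{jk}(f)=\mathbb P_n\operatorname{cov}(f,\hat q_{jk})+\tilde O\bigl(\delta_n\|f-\mathcal Kf\|_{L_2(G_k)}\bigr)=\tilde O\bigl(\delta_n\operatorname{osc}_k(f)\bigr).$$

*If $e$ is bounded and $\beta$-Hölder with constants $O(1)$, then $\operatorname{osc}_k(e/q_{jk})=O(h^\beta)$.*

Our main result is now easily derived.

THEOREM 3.7. *Let $\chi$ be a fixed array of bounded $\beta$-Hölder functions. Then*

$$\hat\tau(\chi)-\tau(\chi)=(\mathbb P_n-P)\psi+\tilde O(\delta_n^2),\tag{3.5}$$

*and $\psi-\tau(\chi)$ is the efficient influence function of $\tau(\chi)$ in the model* (2.1). *Consequently, if*

$$\frac1{4\beta}<\alpha<\frac12-\frac1{2s},\tag{3.6}$$

*then $\hat\tau(\chi)$ is regular and asymptotically efficient. In particular,*

$$\sqrt n(\hat\pi-\pi)\rightsquigarrow N(0,\Sigma),$$

*where $\Sigma$, the covariance matrix of the functions $\psi$ belonging to $\pi_1,\dots,\pi_m$, is the semiparametric efficiency bound.*

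PROOF. By (3.4), $q_{jk}(\chi_{jk}-\phi_{jk})$ is bounded and $\beta$-Hölder. Lemmas 3.5 and 3.6 give (3.5). Under (3.6), $\delta_n^2=O(n^{-1/2-\eta})$ for some $\eta>0$.

Let $\zeta$ be a bounded array with $E\zeta(J,X)=0$. Tilting the law of $(J,X)$ by $e^{t\zeta(J,X)}$ preserves conditional independence. The resulting submodels have scores $E[\zeta(J,X)\mid X]$, which are dense in the tangent space. By (3.3), the derivative of $\tau(\chi)$ along such a submodel is

$$E[\chi(J,X)\zeta(J,X)]=E\bigl[\psi(X)\,E[\zeta(J,X)\mid X]\bigr].$$

By (3.4) and (F.3), each $\phi_{Jk}(X_k)$ is square integrable. Hence $\psi-\tau(\chi)=E[\phi(J,X)-\tau(\chi)\mid X]$ lies in the closure of these scores, and it is the efficient influence function. An estimator that is asymptotically linear in the efficient influence function is regular and efficient [van der Vaart (1998), Lemma 25.23]. □

REMARK 3.1. The range (3.6) is nonempty for $\beta=1$ and $s>2$, and for $\beta>1/2$ and $s=\infty$. In the latter case it contains $1/(2\beta+1)$. A single fit is then efficient for the weights and rate optimal for Hölder densities.

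## 4. Smoothing the fitted class probabilities.

The bandwidths in (3.6) are smaller than is appropriate for a twice differentiable density. We therefore keep the $\hat w_{ij}$ and smooth once more. Let $L$ be a symmetric probability density with support $[-1,1]$, twice continuously differentiable on $\mathbb R$. Define

$$\tilde f_{jk}(t)=\frac1{n\hat\pi_j}\sum_{i=1}^n\hat w_{ij}L_b(t-X^i_k),\qquad b=c_0n^{-1/5},$$

where $c_0>0$ and $L_b(u)=L(u/b)/b$.

THEOREM 4.1. *Let $\beta=1$ and $3/10<\alpha<2/5-3/(5s)$. Suppose that $f_{jk}$ is positive and twice continuously differentiable near $t$. Then*

$$n^{2/5}\bigl(\tilde f_{jk}(t)-f_{jk}(t)\bigr)\rightsquigarrow N(\mu,\sigma^2),$$

*where*

$$\mu=\frac{c_0^2}2f''_{jk}(t)\int u^2L(u)\,du,\qquad\sigma^2=\frac{g_k(t)\,[M_k(t)^{-1}]_{jj}}{c_0\,\pi_j^2}\int L(u)^2\,du.$$

Here $g_k=\pi_jf_{jk}/q_{jk}$ is positive and Lipschitz near $t$. Put $\Lambda(u)=L_b(t-u)$. The proof needs one further bound, which is established in the Appendix.

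LEMMA 4.2. *Under the conditions of Theorem 4.1, $D_{lk}(\Lambda)=\tilde O(\delta_n^2/b)$ for every $l$.*

PROOF OF THEOREM 4.1. Take $\chi_{jk}=\Lambda$ and all other entries zero. Then $\hat\tau(\chi)=\hat\pi_j\tilde f_{jk}(t)$, $\|\chi\|_\infty=O(1/b)$ and $\|\chi\|_*=O(1)$.

By (3.4), each entry of $\chi-\phi$ is the sum of $-e^\circ/q$ and, in coordinate $k$ only, a term $\Lambda u_l$ with $u_l$ Lipschitz near $t$. The function $\Lambda\{u_l-u_l(t)\}$ is bounded, has Lipschitz constant $O(1/b)$ and is supported in $[t-b,t+b]$. Its $\operatorname{osc}_k$ is therefore $O(hb^{-1/2})$. Lemmas 3.5, 3.6 and 4.2 now give

$$\hat\tau(\chi)-\tau(\chi)=(\mathbb P_n-P)\psi+\tilde O(\delta_n^2/b).$$

By the choice of $\alpha$, the remainder is $o_p(n^{-2/5})$.

Up to a function bounded in $L_2(P)$, $\psi$ equals

$$\psi_1(x)=\Lambda(x_k)\,[M_k(x_k)^{-1}r^{(k)}(x)]_j/\rho(x).$$

We have $E[\psi_1^2\mid X_k]=\Lambda(X_k)^2[M_k(X_k)^{-1}]_{jj}$. By (2.2), $P\psi_1=O(1)$ and $P|\psi_1|^3=O(b^{-2})$. Lyapunov's theorem gives $n^{2/5}(\mathbb P_n-P)\psi\rightsquigarrow N(0,\pi_j^2\sigma^2)$.

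Finally, $\tau(\chi)=\pi_j\{f_{jk}(t)+n^{-2/5}(\mu+o(1))\}$ by Taylor's theorem, and $\hat\pi_j-\pi_j=O_p(n^{-1/2})$ by Theorem 3.7. □

REMARK 4.1. Suppose that the weights and the densities of all other coordinates were known. The Fisher information per unit length for $(f_{1k}(t),\dots,f_{mk}(t))$ would then have entries $\pi_j\pi_lM_k(t)_{jl}/g_k(t)$. The variance $\sigma^2$ is governed by the inverse of this matrix, so estimating the other parameters does not contribute to it.

## 5. Discussion.

For $\beta=1$ and $s>9$, the choice $h\asymp n^{-1/3}$ meets the conditions of both limit theorems. For the customary order $h\asymp n^{-1/5}$, the expansion (3.5) gives only $\hat\pi-\pi=\tilde O(n^{-2/5})$. We have not shown that the range (3.6) is sharp, and we have not treated data-driven bandwidths or unknown $m$. Condition (F.2) excludes normal components with unequal variances, for which we prove consistency only.

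Global maximality enters the proofs only through (3.2) and lower bounds on $\ell_n$. The rates and limit theorems therefore also hold for any fixed point of the algorithm at which $\ell_n$ is within $O_p(\delta_n^2)$ of its maximum. We make no claim about other fixed points.

## APPENDIX: TECHNICAL LEMMAS AND PROOFS

For an array $z$ with values in $[0,1]$, we write entrywise

$$v=\mathcal Kz,\qquad\varsigma^2=\mathcal K(z^2)-v^2,\qquad y=v-\varsigma^2/4.$$

Further, let

$$\kappa_n=\sum_k\|\hat g_k-\nu_k\|_1,\qquad\gamma_n^2=\inf_{T\ge1}\Bigl\{\frac T{nh}+\max_k\int_{|u|>T}\nu_k\Bigr\}.$$

If $h\to0$ and $nh\to\infty$, then $\gamma_n\to0$ by tightness. Under (F.4) we have $\gamma_n\le C\delta_n$: take $T=(nh)^{1/(s+1)}$, or $T$ fixed if $s=\infty$.

We use the contraction inequality of Maurer (2016). It states that if $F_i:\Theta\to\mathbb R$ and $V_i:\Theta\to\mathbb R^N$ satisfy $|F_i(\theta)-F_i(\theta')|\le|V_i(\theta)-V_i(\theta')|$ on a countable set $\Theta$, then, with independent Rademacher variables,

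$$E\sup_\theta\sum_i\epsilon_iF_i(\theta)\le\sqrt2\,E\sup_\theta\sum_{i,l}\epsilon_{il}V_{il}(\theta).$$

Our classes are separable, so countability is no restriction.

LEMMA A.1. (i) *If $E[W(X)^2\mid X_k]\le B^2$, then*

$$E\sup_{|z|\le1,\ \|z\|_k\le t}\bigl|(\mathbb P_n-P)[W\,\mathcal Kz(X_k)]\bigr|\le CB(t\gamma_n+\gamma_n^2).$$

*The same bound holds for Rademacher averages. In particular, $\kappa_n=O_p(\gamma_n)$.*

(ii) *Let $F_\theta$ be indexed by a set of pairs $\theta=(a,z)$ with $0\le z\le1$. Suppose that*

$$|F_\theta(x)-F_{\theta'}(x)|\le W(x)\Bigl\{|a-a'|+\sum_{j,k}\sum_{l=1}^2\bigl|\mathcal K(z_{jk}^l-z_{jk}'^{\,l})(x_k)\bigr|\Bigr\},$$

*with $E[W^2\mid X_k]\le B^2$ for all $k$. Fix $\theta^\circ$ in the set, and let $\Delta(\theta)^2=|a-a^\circ|^2+\sum_{j,k}\|z_{jk}-z^\circ_{jk}\|_k^2$. Then*

$$E\sup_{\Delta(\theta)\le t}|(\mathbb P_n-P)(F_\theta-F_{\theta^\circ})|\le CB(t\gamma_n+\gamma_n^2).$$

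PROOF. The quantity in (i) is $\int zZ_n$, where $Z_n(u)=(\mathbb P_n-P)[WK_h(u-X_k)]$. Both for $Z_n$ and for its Rademacher version,

$$EZ_n(u)^2\le CB^2\nu_k(u)/(nh),\qquad E|Z_n(u)|\le2B\nu_k(u).$$

Now use

$$\Bigl|\int zZ_n\Bigr|\le t\Bigl(\int_{|u|\le T}Z_n^2/\nu_k\Bigr)^{1/2}+\int_{|u|>T}|Z_n|$$

and optimize over $T$.

For (ii), symmetrize and apply the contraction inequality conditionally on the data. This leaves finitely many Rademacher averages. Those involving $z$ are covered by (i), since $|z^2-z^{\circ2}|\le2|z-z^\circ|$. Those involving $a$ are at most $CBtn^{-1/2}\le CBt\gamma_n$. □

The first part of the next lemma is a weak form of the inequality of Cartwright and Field (1978).

LEMMA A.2. *We have $\mathcal Nz\le y$. If $(a,z)=(\pi^\omega,q^\omega)$ and $a_{\min}=\min_ja_j>2\kappa_n$, then*

$$\int R(a,v)\,dG\le1+\frac{C\kappa_n^2}{a_{\min}},\qquad\int R(a,y)\,dG\le1+\frac{C\kappa_n^2}{a_{\min}}-c\sum_{j,k}P\varsigma_{jk}^2,$$

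*with constants depending only on $m$ and $d$.*

PROOF. By Jensen's inequality, $\mathcal Nz\le(\mathcal K\sqrt z)^2=v-\operatorname{Var}\sqrt{z(x+hU)}$. This variance is at least $\varsigma^2/4$, because squaring is 2-Lipschitz on $[0,1]$.

Next, $\mathbb P_nv_{jk}=a_j$, so $Pv_{jk}=a_j+\mu_{jk}$ with $|\mu_{jk}|\le\kappa_n$. Since $\sum_jv_{jk}=1$, we have $\sum_j\mu_{jk}=0$. The linear terms therefore cancel in

$$\int R(a,v)\,dG=\sum_ja_j\prod_k(1+\mu_{jk}/a_j),$$

which proves the first bound. Each factor is at least $1/2$. Replacing $v$ by $y$ thus lowers the $j$th term by at least $2^{1-d}\max_kP\varsigma^2_{jk}/4$. □

For $e=(e_{jk})$ with $e_{jk}\in L_2(G_k)$, let $\|e\|$ be the direct sum norm and define

$$Se(x)=\sum_{j,k}e_{jk}(x_k)\,r_j^{(k)}(x).$$

Let $\mathcal H$ consist of those $e$ for which $\int e_{jk}\,dG_k$ does not depend on $k$. Let $\mathcal Z$ consist of the arrays $(c_{jk}r_{jk})$ with $\sum_kc_{jk}=0$ for each $j$. Then $S$ vanishes on $\mathcal Z$, and $\mathcal H+\mathcal Z$ is the whole space.

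LEMMA A.3. (i) *If mixtures of $m$ product densities with parameters $(\pi',f')$ converge to $p$ in $L_1$, then, after relabeling, $\pi'\to\pi$ and $f'_{jk}\to f_{jk}$ in $L_1$.*

(ii) *We have $\|Se\|_{L_2(G)}\ge c\|e\|$ for $e\in\mathcal H$.*

PROOF. By (F.1), for $k\le3$ there are bounded functions $\vartheta_{jk}$ with $\int\vartheta_{jk}f_{lk}=1_{\{j=l\}}$.

(i) It suffices to argue along a subsequence on which $\pi'\to\pi''$ and the matrices $(\int\vartheta_{jk}f'_{lk})_{j,l}$ converge to limits $B_k$. Integrating against products of two test functions gives

$$B_k\operatorname{diag}(\pi'')B_{k'}^\top=\operatorname{diag}(\pi),\qquad k\ne k'.$$

So the $B_k$ are invertible and $\pi''$ is positive. Products of three test functions show that $B_1\operatorname{diag}(\pi''_lB_3(j,l))_lB_2^\top$ has rank one for each $j$. Each row of $B_3$ therefore has exactly one nonzero entry. After relabeling, $B_3$ is diagonal, and by the last display so are $B_1$ and $B_2$.

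Integrating against $\vartheta_{j1}(x_1)$ alone now gives

$$\pi'_jB_1(j,j)\prod_{k\ge2}f'_{jk}\to\pi_j\prod_{k\ge2}f_{jk}\quad\text{in }L_1.$$

Hence $f'_{jk}\to f_{jk}$ for $k\ge2$, and $\pi_j'B_1(j,j)\to\pi_j$. Using $\vartheta_{j2}$ instead gives $f'_{j1}\to f_{j1}$. Then $B_1(j,j)=1$ and $\pi'_j\to\pi_j$.

(ii) Fix $j,k$ and choose distinct $k_1,k_2\in\{1,2,3\}\setminus\{k\}$. Multiply $Se$ by $\vartheta_{jk_1}\vartheta_{jk_2}$ and integrate with respect to $G_{-k}$. Components other than $j$ drop out, and the result is $e_{jk}$ plus a multiple of $r_{jk}$. With $c_j=\int e_{jk}\,dG_k$, it follows that $\|e_{jk}-c_jr_{jk}\|\le C\|Se\|$. Consequently $\|\sum_jc_j\prod_kr_{jk}\|\le C\|Se\|$, and linear independence bounds the $c_j$. □

PROOF OF THEOREM 3.2. Let $\omega^0_{ij}=w_j(X^i)$. By Lemma A.1(i) and the $L_1$ convergence of convolutions, $q^{\omega^0}_{jk}\hat g_k\to q_{jk}g_k$ and $\hat g_k\to g_k$ in $L_1$, in probability. Therefore

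$$\Phi_n(\hat w)\ge\Phi_n(\omega^0)\xrightarrow{\mathcal P}PH(w)+(d-1)H(\pi)-\sum_kPH(q_{\cdot k})=P\log\rho.$$

The last identity follows by integrating $\log\rho=\sum_jw_j\log\{A_j(\pi,q)/w_j\}$.

For $\eta>0$, put $\omega=(1-\eta)\hat w+\eta/m$ and $(a,z)=(\pi^\omega,q^\omega)$. All entries of $a$ and $z$ are at least $\eta/m$, and they differ from those of $\hat\pi$ and $\hat q$ by at most $\eta$. Since $H$ is uniformly continuous, $|\Phi_n(\omega)-\Phi_n(\hat w)|$ is bounded by a deterministic quantity that tends to zero with $\eta$.

For fixed $\eta$, Lemma A.1(ii) shows that $(\mathbb P_n-P)\log R(a,y)\to0$ in probability, uniformly over all pairs with entries in $[\eta/m,1]$. Choose $\eta=\eta_n\to0$ so slowly that this remains true and $\kappa_n/\eta_n=o_p(1)$. Theorem 3.1 and Lemma A.2 then give

$$P\log\{\rho/R(a,y)\}\le o_p(1).$$

Let $Z=\int R(a,y)\,dG$. Using $\log Z\le Z-1$ and Lemma A.2,

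$$0\le P\log\frac{\rho}{R(a,y)/Z}\le o_p(1)+\log Z\le o_p(1)-c\sum_{j,k}P\varsigma_{jk}^2.$$

So, in probability, $P\varsigma^2_{jk}\to0$ and $Z\to1$. By Pinsker's inequality, $R(a,y)/Z\to\rho$ in $L_1(G)$. Write

$$R(a,y)=\sum_j\pi'_j\prod_kr'_{jk},\qquad r'_{jk}=\frac{y_{jk}}{Py_{jk}},\qquad\pi'_j=a_j\prod_k\frac{Py_{jk}}{a_j}.\tag{A.1}$$

By Lemma A.3(i), after relabeling, $\pi'\to\pi$ and $r'_{jk}\to r_{jk}$ in $L_1(G_k)$. Since $\pi_j'\le a_j(1+o_p(1))$, and both $a$ and $\pi$ sum to one, $a\to\pi$. Thus $Py_{jk}\to\pi_j$, and by boundedness $v_{jk}\to q_{jk}$ in $L_2(G_k)$. Now

$$\|z_{jk}-q_{jk}\|_k^2\le3P\varsigma_{jk}^2+3P(v_{jk}-q_{jk})^2+3\operatorname{osc}_k(q_{jk})^2.\tag{A.2}$$

The last term tends to zero, as is seen by approximating $q_{jk}$ by a continuous function and using $\|\nu_k-g_k\|_1\to0$. Hence $\Delta_n\to0$. Finally, by (3.2),

$$\|\hat\pi_j\hat f_{jk}-\pi_jf_{jk}\|_1\le\kappa_n+\|\hat q_{jk}-q_{jk}\|_k+\|\nu_k-g_k\|_1.\tag{A.3}$$

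□

From here on, $(a,z)=(\hat\pi,\hat q)$. We work on the event $\min_j\hat\pi_j\ge\min_j\pi_j/2>2\kappa_n$, whose probability tends to one. On this event $R(a,v)\le C$.

Put $Y_{jk}(x)=\log q_{jk}(x+hU)-\log q_{jk}(x)$. By (F.2), $|Y_{jk}|\le Ch^\beta(1+|U|)$. For small $h$, it follows from (K.1) that, uniformly in $x$,

$$E\bigl[Y_{jk}(x)^2e^{2|Y_{jk}(x)|}\bigr]\le Ch^{2\beta}.\tag{A.4}$$

PROOF OF THEOREM 3.3. We first bound the maximum of the criterion from below. Compare the MSLE with the weights $\pi_j$ and the densities $q_{jk}\hat g_k/c_{jk}$, where $c_{jk}=\mathbb P_n\mathcal Kq_{jk}$. With $\bar Y_{jk}(x)=EY_{jk}(x)$, (3.1) and Jensen's inequality give

$$\mathbb P_n\log\frac{R(\hat\pi,\mathcal N\hat q)}\rho\ge\sum_{j,k}\mathbb P_n[w_j\bar Y_{jk}]-\sum_{j,k}(\mathbb P_nw_j)\log\frac{c_{jk}}{\pi_j}.$$

Since $\sum_jq_{jk}(e^{Y_{jk}}-1)=0$, (A.4) yields

$$\sum_jP[w_j\bar Y_{jk}]=\sum_jP[q_{jk}\bar Y_{jk}]\ge-Ch^{2\beta}.$$

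Replacing $P$ by $\mathbb P_n$ costs $O_p(h^\beta n^{-1/2})$. Since $\sum_jc_{jk}=1$,

$$\sum_j(\mathbb P_nw_j)\log\frac{c_{jk}}{\pi_j}\le\sum_j(\mathbb P_nw_j-\pi_j)\Bigl(\frac{c_{jk}}{\pi_j}-1\Bigr)=O_p\bigl(n^{-1/2}(n^{-1/2}+h^\beta)\bigr).$$

Therefore

$$\mathbb P_n\log\{R(\hat\pi,\mathcal N\hat q)/\rho\}\ge-O_p(\delta_n^2).\tag{A.5}$$

For the upper bound we average with the true density, as in van de Geer (2000). The function $\lambda(t)=2\log\{(1+t)/2\}$ is 2-Lipschitz on $[0,\infty)$ and satisfies

$$\log t\le\lambda(t)\le t-1-\frac{(t-1)^2}{2(t+3)}.$$

Let $F=\lambda(R(a,y)/\rho)$. By (A.5) and Lemma A.2,

$$\mathbb P_nF\ge-O_p(\delta_n^2),\qquad PF\le O_p(\delta_n^2)-c\sum_{j,k}P\varsigma_{jk}^2-c\|R(a,y)-\rho\|^2_{L_2(G)}.\tag{A.6}$$

In the notation of (A.1), put $e_{jk}=\pi_j(r'_{jk}-r_{jk})+(\pi'_j-\pi_j)r_{jk}/d$. Then $e\in\mathcal H$, and $\|e\|$ is comparable to $|\pi'-\pi|+\|r'-r\|$. This is $o_p(1)$ by Theorem 3.2. Expanding the products gives

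$$\|R(a,y)-\rho-Se\|_{L_2(G)}\le C\|e\|^2.$$

By Lemma A.3(ii), $\|R(a,y)-\rho\|_{L_2(G)}\ge c\|e\|$ with probability tending to one. Both $|\pi'-a|$ and $|Py_{jk}-a_j|$ are at most $C(\kappa_n+\sum P\varsigma^2)$. With (A.2) and (A.4), this gives

$$\Delta_n^2\le C\Bigl(\|e\|^2+\sum_{j,k}P\varsigma^2_{jk}+\kappa_n^2+h^{2\beta}\Bigr).$$

Hence $PF\le O_p(\delta_n^2)-c\Delta_n^2$.

By (2.2), Lemma A.1(ii) applies to $F$ with $W=C/\rho$ and $\theta^\circ=(\pi,q)$. Moreover $|F_{\theta^\circ}|\le Ch^\beta/\rho$, so $(\mathbb P_n-P)F_{\theta^\circ}=O_p(\delta_n^2)$. Apply the lemma with $t=2^l\delta_n$, divide by $2^{3l/2}\delta_n^2$ and sum over $l\ge0$. This shows that

$$|(\mathbb P_n-P)F|=O_p(1)\,\delta_n^{1/2}(\Delta_n\vee\delta_n)^{3/2}.$$

Together with (A.6), we obtain $\Delta_n^2\le O_p(1)\,\delta_n^{1/2}(\Delta_n\vee\delta_n)^{3/2}$, that is, $\Delta_n=O_p(\delta_n)$. The second assertion follows from (A.3). □

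PROOF OF LEMMA 3.4. By (F.1), the functions $r^{(k)}_1,\dots,r_m^{(k)}$ are linearly independent. Since $\rho\le C$, the eigenvalues of $M_k$ are bounded away from zero.

Every function of the form $r_l^{(k')}r_j^{(k)}/\rho$ depends on $x_k$ only through $q_{\cdot k}(x_k)$. By (2.2), its size and its Lipschitz constant in $q_{\cdot k}$ are at most $C\prod_{k''\ne k}\Omega_{k''}^2$. Taking $k'=k$ and integrating proves the assertions on $M_k$.

For $\phi_{jk}=e_{jk}/q_{jk}$ we have $\psi=Se/\rho$. Equation (3.3) then reads $\mathcal Ie=\bar\chi$, where

$$(\mathcal Ie)_{jk}=\int\frac{Se}\rho\,r_j^{(k)}\,dG_{-k},\qquad\bar\chi_{jk}=\chi_{jk}+\sum_{k'\ne k}\int\chi_{jk'}f_{jk'}.$$

Split $(\mathcal Ie)_{\cdot k}=M_ke_{\cdot k}+(\mathcal Ce)_{\cdot k}$, where $\mathcal Ce$ collects the terms with $e_{lk'}$ for $k'\ne k$. By the bound in the preceding paragraph, the supremum norm and Hölder constant of $\mathcal Ce$ are at most $C\|e\|_*\le C\|e\|$.

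The form $\langle\mathcal Ie,e'\rangle=\int Se\,Se'/\rho\,dG$ is bounded by (2.2). It is coercive on $\mathcal H$ by Lemma A.3(ii), and it vanishes for $e'\in\mathcal Z$. The array $\bar\chi$ is also orthogonal to $\mathcal Z$, because $\int\bar\chi_{jk}r_{jk}\,dG_k$ does not depend on $k$.

Let $e^1_{\cdot k}=M_k^{-1}\chi_{\cdot k}$ and

$$\chi^\circ=\bar\chi-\mathcal Ie^1=(\bar\chi-\chi)-\mathcal Ce^1.$$

Then $\chi^\circ$ is orthogonal to $\mathcal Z$, and its supremum norm and Hölder constant are at most $C\|\chi\|_*$. The Riesz representation theorem gives $e^\circ\in\mathcal H$ with $\mathcal Ie^\circ=\chi^\circ$ and $\|e^\circ\|\le C\|\chi\|_*$. The identity $e^\circ_{\cdot k}=M_k^{-1}(\chi^\circ-\mathcal Ce^\circ)_{\cdot k}$ defines a version of $e^\circ$ on all of $\mathbb R$ with the stated bounds. Take $e=e^1+e^\circ$. □

For the linearization, define $\varepsilon_{jk}=v_{jk}-q_{jk}$ and

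$$|\varepsilon|^2=|\hat\pi-\pi|^2+\sum_{j,k}\varepsilon_{jk}^2,\qquad\xi(j,x)=(1-d)\frac{\hat\pi_j-\pi_j}{\pi_j}+\sum_k\frac{\varepsilon_{jk}(x_k)}{q_{jk}(x_k)}.$$

In expectations with respect to $(J,X)$, these random functions are held fixed.

LEMMA A.4. (i) *$\mathbb P_n|\varepsilon|^2$ and $\mathbb P_n\varsigma_{jk}^2$ are $O_p(\delta_n^2)$.*

(ii) *If $W$ is deterministic and $|W|\le C\Omega^N$ for a fixed $N$, then $(\mathbb P_n-P)[W\varepsilon_{jk}]=\tilde O(\delta_n^2)$.*

(iii) *We have $\mathbb P_n(\hat w_j-w_j)^2=\tilde O(\delta_n^2)$ and*

$$\mathbb P_n\Bigl|\hat w_j-w_j-w_j\Bigl\{\xi(j,\cdot)-\sum_lw_l\,\xi(l,\cdot)\Bigr\}\Bigr|=\tilde O(\delta_n^2).$$

PROOF. (i) By (A.4), both $\varepsilon_{jk}^2$ and $\varsigma_{jk}^2$ are at most $2\mathcal K\{(\hat q_{jk}-q_{jk})^2\}+Ch^{2\beta}$. Apply Theorem 3.3 and Lemma A.1(i).

(ii) Write $\varepsilon_{jk}=\mathcal K(\hat q_{jk}-q_{jk})+(\mathcal Kq_{jk}-q_{jk})$. The second term contributes $O_p(h^\beta n^{-1/2})$. For the first term, apply Lemma A.1(i) to $W1_{\{|W|\le n^\eta\}}$. The remaining part of $W$ has $L_1(P)$ norm $O(1/n)$ by (F.3).

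(iii) At the observations, $\hat w_j=A_j(a,\mathcal Nz)/R(a,\mathcal Nz)$. Let $\tilde w_j=A_j(a,v)/R(a,v)$. Both $\hat w_j$ and $\tilde w_j$ are at least $A_j(a,\mathcal Nz)/R(a,v)$. Hence

$$\sum_j|\hat w_j-\tilde w_j|\le2\Bigl(1-\frac{R(a,\mathcal Nz)}{R(a,v)}\Bigr)\le2\log\frac{R(a,v)}\rho-2\log\frac{R(a,\mathcal Nz)}\rho.$$

Now

$$\mathbb P_n\log\frac{R(a,v)}\rho\le\Bigl(\int R(a,v)\,dG-1\Bigr)+(\mathbb P_n-P)\Bigl(\frac{R(a,v)}\rho-1\Bigr)\le O_p(\delta_n^2),$$

by Lemmas A.2 and A.1(ii) and Theorem 3.3. With (A.5), this gives $\mathbb P_n|\hat w_j-\tilde w_j|=O_p(\delta_n^2)$.

Abbreviate $A_j=A_j(a,v)$ and $R=R(a,v)$. By Taylor's theorem, $A_j=\rho w_j\{1+\xi(j,\cdot)\}+O(|\varepsilon|^2)$ and $|A_j-\rho w_j|\le C|\varepsilon|$. The identity

$$\rho(\tilde w_j-w_j)=(A_j-w_jR)-(\tilde w_j-w_j)(R-\rho)$$

first gives $|\tilde w_j-w_j|\le C|\varepsilon|/\rho$. Inserting this bound in the same identity gives

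$$\tilde w_j-w_j=w_j\Bigl\{\xi(j,\cdot)-\sum_lw_l\,\xi(l,\cdot)\Bigr\}+O(|\varepsilon|^2/\rho^2).$$

Both assertions follow from (i) and $\max_i1/\rho(X^i)=\tilde O(1)$. □

PROOF OF LEMMA 3.5. By homogeneity, assume $\|\chi\|_\infty=1$. Then $|\phi_{jk}|\le C/q_{jk}$. We write $\approx$ for equality up to $\tilde O(\delta_n^2)$, and omit the argument $(J,X)$ inside expectations. For $\zeta\in\{\chi,\phi\}$, put

$$Q(\zeta)=\sum_{j,k}\mathbb P_n[\zeta_{jk}v_{jk}],$$

so that $\hat\tau(\zeta)-Q(\zeta)=\sum_{j,k}D_{jk}(\zeta_{jk})$.

By Lemma A.4(iii) and (ii),

$$\hat\tau(\phi)\approx\mathbb P_n\psi+E[(\phi-\psi)\xi].\tag{A.7}$$

Since $\mathbb P_nv_{jk}=\hat\pi_j$, Lemma A.4(ii) also gives $P\varepsilon_{jk}\approx\hat\pi_j-\pi_j-(\mathbb P_n-P)q_{jk}$. By conditional independence, the terms in $\hat\pi_j-\pi_j$ cancel in $E[\zeta\xi]$, leaving

$$E[\zeta\xi]\approx\sum_{j,k}P[\zeta_{jk}\varepsilon_{jk}]-\sum_j\sum_{k\ne k'}\Bigl(\int\zeta_{jk}f_{jk}\Bigr)(\mathbb P_n-P)q_{jk'}.$$

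We also have

$$E[\zeta\mid X_k]=\sum_jq_{jk}\Bigl\{\zeta_{jk}+\sum_{k'\ne k}\int\zeta_{jk'}f_{jk'}\Bigr\},\qquad Q(\zeta)\approx\sum_{j,k}\bigl\{\mathbb P_n[\zeta_{jk}q_{jk}]+P[\zeta_{jk}\varepsilon_{jk}]\bigr\}.$$

Combining these three relations,

$$Q(\zeta)\approx E\zeta+E[\zeta\xi]+\sum_k(\mathbb P_n-P)E[\zeta\mid X_k].\tag{A.8}$$

By (3.3), $E[\chi\xi]=E[\psi\xi]$ and $E[\chi\mid X_k]=E[\psi\mid X_k]=E[\phi\mid X_k]$. In particular, $P\psi=E\phi=\tau(\chi)$. So (A.8) and (A.7) give

$$Q(\chi)-Q(\phi)\approx E[(\psi-\phi)\xi]\approx\mathbb P_n\psi-\hat\tau(\phi).$$

Therefore $\hat\tau(\chi)\approx\mathbb P_n\psi+\{\hat\tau(\chi)-Q(\chi)\}-\{\hat\tau(\phi)-Q(\phi)\}$, as claimed. □

PROOF OF LEMMA 3.6. By the definition of $\hat q$ and the symmetry of $K$,

$$\mathbb P_n[\hat w_j\mathcal Kf]=\int f\hat q_{jk}\hat g_k=\mathbb P_n\mathcal K(f\hat q_{jk}).$$

Hence

$$D_{jk}(f)=\mathbb P_n\operatorname{cov}(f,\hat q_{jk})+\mathbb P_n\bigl[(f-\mathcal Kf)\{(w_j-q_{jk})+(\hat w_j-w_j)-\varepsilon_{jk}\}\bigr].$$

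The term with $w_j-q_{jk}$ has mean zero, so it is $O_p(n^{-1/2}\|f-\mathcal Kf\|_{L_2(G_k)})$. The other two terms in braces are handled by the Cauchy–Schwarz inequality and Lemma A.4. In the same way,

$$|\mathbb P_n\operatorname{cov}(f,\hat q_{jk})|\le O_p(\operatorname{osc}_k(f))\,(\mathbb P_n\varsigma^2_{jk})^{1/2},$$

and $\|f-\mathcal Kf\|_{L_2(G_k)}\le\operatorname{osc}_k(f)$. The last assertion follows from (A.4) and (F.3). □

PROOF OF LEMMA 4.2. We have $\|\Lambda'\|_\infty=O(b^{-2})$, $\|\Lambda''\|_\infty=O(b^{-3})$ and $h=o(b^{3/2})$. By (K.1), the part of $K_h$ outside $[-b,b]$ contributes less than any power of $n$ to the quantities below. We may therefore confine all arguments to within $O(b)$ of $t$. There $g_k$ is Lipschitz, and $g_k$ and $\nu_k$ are bounded away from zero and infinity.

By the symmetry of $K$, $\|\Lambda-\mathcal K\Lambda\|_{L_2(G_k)}=O(h^2b^{-5/2})=O(\delta_n/b)$. By Lemma 3.6, it remains to bound

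$$\mathbb P_n\operatorname{cov}(\Lambda,\hat q_{lk})=\mathbb P_n\operatorname{cov}(\Lambda,q_{lk})+\int(\hat q_{lk}-q_{lk})\Gamma_n,$$

where

$$\Gamma_n(u)=\mathbb P_n\bigl[K_h(u-X_k)\{\Lambda(u)-\mathcal K\Lambda(X_k)\}\bigr].$$

Since $q_{lk}$ is Lipschitz, $|\operatorname{cov}(\Lambda,q_{lk})|\le Ch^2b^{-2}$ on an interval of length $O(b)$. The first term is thus $O_p(h^2/b)$.

For $|u-t|\le3b$,

$$E\Gamma_n(u)=g_k(u)(\Lambda-\mathcal K\mathcal K\Lambda)(u)+\int K_h(u-x)\{g_k(x)-g_k(u)\}\{\Lambda(u)-\mathcal K\Lambda(x)\}\,dx=O(h^2b^{-3}),$$

and $\operatorname{Var}\Gamma_n(u)=O\{(nh)^{-1}h^2b^{-4}\}$. Therefore

$$E\int_{t-3b}^{t+3b}\Gamma_n^2\le C\{h^4b^{-5}+(nh)^{-1}h^2b^{-3}\}\le C\delta_n^2/b^2.$$

By the Cauchy–Schwarz inequality and Theorem 3.3, the second term is $O_p(\delta_n^2/b)$. □
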